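\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref,url}

\title{On axiomatizations of the temporal logic $\mathsf{CTL}^*$ without auxiliary atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\CTL}{\mathsf{CTL}^*}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Fair}{\mathit{Fair}}

\begin{document}
\maketitle

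\begin{abstract}
Reynolds's axiomatization of the full computation tree logic $\CTL$ relies on an unorthodox rule that introduces fresh atoms. We settle the question of whether such a rule can be avoided. By converting non-well-founded refutations into ordinary derivations, we show that $\CTL$ is axiomatized by modus ponens, necessitation and an explicit sequence of axiom schemes. We also show that no finite set of ordinary schemes and rules axiomatizes $\CTL$, even if the rules are only required to be admissible.
\end{abstract}

\section{Introduction}
\label{s1}

A basic question about any logic is whether its laws follow from a few schemes by ordinary rules of inference. We study this question for the full computation tree logic $\CTL$ of Emerson and Halpern \cite{EH86}. Its language extends that of linear temporal logic, with the connectives $\X$ (next) and $\U$ (until), by a quantifier $\A$ over the infinite paths that start at the current state. The logic has been known to be decidable since the work of Emerson and Sistla \cite{ES84}, but it resisted axiomatization for much longer. The obstacle is \emph{limit closure} \cite{Em83}: infinitely many finite paths can be concatenated into a new path, and the axioms must say what is true on it.

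If $\A$ ranges over a bundle of paths that need not be limit closed, then the resulting logic has a simple finite axiomatization, due to Stirling \cite{St92}. Reynolds \cite{Re01} obtained a complete calculus for $\CTL$ by adding a limit closure axiom and the \emph{auxiliary atoms rule}. This rule allows one to assume that some fresh atoms record the run of a deterministic finite automaton along every path. Because of its side conditions, it is not an ordinary schematic rule. Reynolds later showed that no such rule is needed once the language is extended with past connectives \cite{Re05}. For $\CTL$ itself there are also tableaux \cite{Re11}, satisfiability games \cite{FLL13} and a cyclic hypersequent calculus \cite{ALM23}. As far as we know, the question left by \cite{Re01} has remained open: can the auxiliary atoms rule be dropped, or replaced with ordinary axiom schemes and rules, in the original language?

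We give the following answer. The rule can be replaced with a sequence of axiom schemes $\LC_0,\LC_1,\dotsc$, where $\LC_0$ is Reynolds's limit closure axiom and each scheme is obtained from the previous one by a fixed syntactic operation (Theorem \ref{complete}). Each scheme of the sequence is independent of the earlier ones, so the rule cannot simply be dropped (Corollary \ref{strict}). Moreover, no finite collection of ordinary schemes and rules is sound and complete for $\CTL$ (Theorem \ref{nonfinite}). By contrast, a finite calculus exists as soon as one rule with a single fresh atom is allowed.

The method of our completeness proof comes from Shamkanov's study of the modal logic of transitive closure $\mathsf{K}^+$ \cite{Sh23}. He divides a non-well-founded proof into components, in each of which the infinite branches are justified in one and the same way. The components form a well-founded tree. A proof can then be processed by recursion on the height of this tree, with a coinductive argument inside each component. This decomposition underlies his cut elimination theorem. It also underlies his translation of regular proofs into Frege-Hilbert derivations, where a disjunction taken over a component serves as an invariant, and hence his proof that an $\omega$-rule is admissible. We adapt the translation, with limit closure in place of the induction axiom of $\mathsf{K}^+$. Our condition on infinite branches is a Rabin condition, so a component may contain cycles that are justified in different ways. We deal with these cycles by strengthening the invariant and decomposing the component again.

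Several other ingredients are borrowed. Combining a deterministic automaton with limit closure is the plan of \cite{Re01}, and the use of past formulas in place of automata goes back to \cite{Re05}. Our game is a variant of the usual satisfiability games (cf.\ \cite{FLL13}). The evaluation of past formulas by a cascade of one-bit registers is classical \cite{MaPn90}, and the clause by which we eliminate a register from an until formula is in the style of Gabbay's separation argument \cite{Ga89}.

Section \ref{s2} introduces the calculi and the schemes $\LC_n$. Section \ref{s3} describes non-well-founded refutations and shows that they exist whenever there is no model. In Section \ref{s4}, we convert them into ordinary derivations. In Section \ref{s5}, we eliminate auxiliary atoms and obtain completeness. Section \ref{s6} contains the negative results.

\section{Limit closure axioms for the logic $\CTL$}
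\label{s2}
This section fixes the syntax and semantics and defines the calculi that we compare.

\emph{Formulas} are built from atoms $p_1,p_2,\dotsc$ and $\bot$ with the connectives $\to$, $\X$, $\U$ and $\A$. The other Boolean connectives are defined as usual, and $\F\alpha:=\top\U\alpha$, $\G\alpha:=\neg\F\neg\alpha$, $\E\alpha:=\neg\A\neg\alpha$. A \emph{state formula} is a Boolean combination of atoms and formulas of the form $\A\alpha$. A \emph{scheme} is built like a formula but may also contain metavariables $x,y,\dotsc$. Its \emph{instances} are obtained by substituting formulas for the metavariables.

A \emph{model} $\M$ consists of a directed graph, whose vertices are called states, an assignment of a set of states to each atom, and a set $\Pi$ of infinite paths, called the bundle. We require that every state be the first state of a path in $\Pi$, and that an infinite path $\pi$ belong to $\Pi$ if and only if $\pi_{\geqslant 1}$ does. Here $\pi_{\geqslant k}$ denotes the suffix $\pi_k\pi_{k+1}\dotso$ of $\pi$. Formulas are evaluated at paths $\pi\in\Pi$. An atom is true at $\pi$ if it is true at $\pi_0$, the Boolean clauses are standard, and
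\begin{itemize}
\item $\pi\vDash\X\alpha$ if $\pi_{\geqslant 1}\vDash\alpha$;
\item $\pi\vDash\alpha\U\beta$ if there is $k\geqslant 0$ such that $\pi_{\geqslant k}\vDash\beta$ and $\pi_{\geqslant l}\vDash\alpha$ for all $l<k$;
\item $\pi\vDash\A\alpha$ if $\pi'\vDash\alpha$ for all $\pi'\in\Pi$ with $\pi'_0=\pi_0$.
\end{itemize}
The truth of a state formula depends only on $\pi_0$. A model is \emph{full} if $\Pi$ contains all infinite paths. A formula is \emph{valid} if it is true at all paths of all full models, and $\CTL$ is the set of valid formulas.

A \emph{valuation} assigns a subset of $\Pi$ to each metavariable. A scheme \emph{holds in} $\M$ if it is true at every path of $\Pi$ under every valuation. A scheme without atoms and without $\A$ is a \emph{linear law} if it holds in the full model on the graph $0\to1\to2\to\dotsb$. Thus linear laws are the validities of linear temporal logic, and they hold in all models.

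The basic calculus $\B$ is defined as follows.\medskip

\textit{Axioms:}
\begin{itemize}
\item[(i)] the instances of linear laws;
\item[(ii)] $\A(\alpha\to\beta)\to(\A\alpha\to\A\beta)$, \ $\A\alpha\to\alpha$, \ $\E\alpha\to\A\E\alpha$;
\item[(iii)] $p\to\A p$ for atoms $p$;
\item[(iv)] $\A\X\alpha\to\X\A\alpha$.
\end{itemize}

\textit{Inference rules:}
\[
\mathsf{mp}\;\frac{\alpha\qquad\alpha\to\beta}{\beta}\,,\qquad
\mathsf{nec}_\G\;\frac{\alpha}{\G\alpha}\,,\qquad
\mathsf{nec}_\A\;\frac{\alpha}{\A\alpha}\,.
\]
By the completeness theorem for linear temporal logic \cite{GPSS80}, group (i) can be replaced with finitely many schemes. This gives the calculus for bundled models used in \cite{St92,Re01}. The axioms of $\B$ are true throughout any model, and its rules preserve truth throughout a model.

Let us call a set of formulas a \emph{theory} if it contains the axioms of $\B$ and is closed under the three rules. The next lemma will often be used without mention.

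\begin{lemma}\label{basic}
Every theory $T$ has the following properties.
\begin{itemize}
\item[(a)] The connectives $\X$, $\U$, $\A$, $\E$ are monotone with respect to the implications in $T$. Hence $T$ is closed under replacement of equivalents.
\item[(b)] For a state formula $\sigma$, the formulas $\sigma\leftrightarrow\A\sigma$, $\sigma\leftrightarrow\E\sigma$ and $\sigma\wedge\E\alpha\to\E(\sigma\wedge\alpha)$ belong to $T$.
\item[(c)] The formula $\X\E\alpha\to\E\X\alpha$ belongs to $T$.
\item[(d)] For any formula $\Theta$, the set $\{\alpha\mid(\A\G\Theta\to\alpha)\in T\}$ is a theory that contains $T$ and $\Theta$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (a) follows from (i), (ii) and the necessitation rules. Item (b) follows from (iii) and the $\mathsf{S5}$ axioms (ii), and (c) is the dual of (iv). For (d), we have $\A\G\Theta\to\A\X\G\Theta$ and hence $\A\G\Theta\to\X\A\G\Theta$ in $T$. The linear law $\G(x\to\X x)\to(x\to\G x)$ gives $\A\G\Theta\to\G\A\G\Theta$. Together with $\A\G\Theta\to\A\A\G\Theta$, this yields closure under both necessitation rules.
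\end{proof}

Reynolds's limit closure axiom is the scheme
\[
\LC_0:=\A\G\bigl(\E x\to\E\X(\E y\U\E x)\bigr)\to\bigl(\E x\to\E\G(\E y\U\E x)\bigr).
\]
The remaining schemes will express $\LC_0$ for models equipped with one-bit registers.

Let $\bar u$ and $\bar v$ be sets of states of a model $\M$. The model $\M[\bar u,\bar v]$ has the states $(s,i)$, where $s$ is a state of $\M$ and $i\in\{0,1\}$. It has an edge from $(s,i)$ to $(t,j)$ if $\M$ has an edge from $s$ to $t$ and
\[
j=\begin{cases}
i,&\text{if $s\notin\bar u$;}\\
0,&\text{if $s\in\bar u\setminus\bar v$;}\\
1,&\text{if $s\in\bar u\cap\bar v$.}
\end{cases}
\]
In other words, $\bar u$ says when the register is updated and $\bar v$ supplies its new value. A path $\pi$ of $\M$ and an initial bit $i$ determine a unique path $(\pi,i)$ of the new graph. The new bundle consists of the paths $(\pi,i)$ with $\pi\in\Pi$, and atoms are inherited from $\M$. If $\M$ is full, then so is $\M[\bar u,\bar v]$.

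Truth in this model can be described in $\M$. Suppose that $u$ and $v$ are formulas or schemes beginning with $\A$, and that a pair $x^0,x^1$ is assigned to each atom or metavariable $x$. Write $\X_v(\alpha,\beta):=(\neg v\wedge\X\alpha)\vee(v\wedge\X\beta)$. For $i\in\{0,1\}$, we define
\begin{gather*}
\bot^i:=\bot,\qquad(\alpha\to\beta)^i:=\alpha^i\to\beta^i,\qquad(\A\alpha)^i:=\A\alpha^i,\\
(\X\alpha)^i:=(\neg u\wedge\X\alpha^i)\vee(u\wedge\X_v(\alpha^0,\alpha^1)),\\
(\alpha\U\beta)^i:=g_i\vee\Bigl(h_i\wedge\bigl((u\to\X_v(h_0,h_1))\U(u\wedge\X_v(g_0,g_1))\bigr)\Bigr),
\end{gather*}
where $g_j:=(\neg u\wedge\alpha^j)\U\beta^j$ and $h_j:=(\neg u\wedge\alpha^j)\U(u\wedge\alpha^j)$.

For a scheme $S$ without atoms, we take the $x^0,x^1$ to be distinct new metavariables, and we take $u=\A y'$ and $v=\A y''$ for two more new metavariables. We put $S^\dagger:=S^0\wedge S^1$ and
\[
\LC_{n+1}:=(\LC_n)^\dagger.
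\]
The calculus $\B_n$ is obtained from $\B$ by adding all instances of $\LC_0,\dotsc,\LC_n$ as axioms. The calculus $\B_\omega$ has the instances of all these schemes. Its set of axioms is clearly decidable.

\begin{lemma}\label{product}
Fix a valuation in $\M$, and let $\bar u$ and $\bar v$ be the sets of states where $u$ and $v$ are true. In $\M[\bar u,\bar v]$, declare a metavariable $x$ true at $(\pi,i)$ if $x^i$ is true at $\pi$. Then, for every scheme $S$ without atoms,
\[
\M[\bar u,\bar v],(\pi,i)\vDash S\iff\M,\pi\vDash S^i.
\]
Consequently, $S^\dagger$ holds in $\M$ if and only if $S$ holds in all models of the form $\M[\bar u,\bar v]$.
\end{lemma}
\begin{proof}
We argue by induction on $S$. The Boolean cases and the case of $\X$ are immediate. For $\A$, observe that the bundle paths from $(s,i)$ are exactly the paths $(\pi,i)$ with $\pi\in\Pi$ and $\pi_0=s$.

Let $S=\alpha\U\beta$. Cut the path $(\pi,i)$ after each position where $u$ is true, and call the resulting intervals \emph{epochs}. The register is constant on an epoch. Consider an epoch on which its value is $j$. By the induction hypothesis, $g_j$ is true at the beginning of this epoch if and only if $\beta$ is true somewhere in the epoch and $\alpha$ is true at all its earlier positions. Similarly, $h_j$ is true there if and only if the epoch is finite and $\alpha$ is true throughout it. At the last position of an epoch, $\X_v(g_0,g_1)$ and $\X_v(h_0,h_1)$ express these two properties of the next epoch. Hence the first disjunct of $S^i$ says that $\alpha\U\beta$ has a witness in the first epoch, and the second says that it has a witness in a later one.

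The last assertion follows because every pair $\bar u,\bar v$ and every valuation in $\M[\bar u,\bar v]$ arise from some valuation in $\M$.
\end{proof}

\begin{propos}\label{sound}
Every formula provable in $\B_\omega$ is valid.
\end{propos}
\begin{proof}
Suppose $\E x$ and the antecedent of $\LC_0$ are true at a state of a full model. From every reachable state satisfying $\E x$, a path of positive length leads to a state satisfying $\E x$, with $\E y$ true at the intermediate states. Concatenating such paths, we obtain a path satisfying $\G(\E y\U\E x)$. So $\LC_0$ holds in all full models. By Lemma \ref{product}, the same is true of each $\LC_n$.
\end{proof}

As an intermediate tool, we use a one-atom version of Reynolds's rule. Put $D(z,u,v):=\X z\leftrightarrow((u\wedge v)\vee(\neg u\wedge z))$ and consider
\[
\mathsf{aux}\;\frac{\neg z\wedge\A\G\, D(z,u,v)\to\theta}{\theta}\,,
\]
where $u$ and $v$ are state formulas and the atom $z$ does not occur in $u$, $v$ or $\theta$.

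\section{A non-well-founded refutation calculus}
\label{s3}
We now associate a refutation calculus with a formula $\varphi$ of the form $\A\varphi_0$. This formula is fixed until the end of Section \ref{s4}.

Let $\Sigma$ consist of the atoms of $\varphi$ and its subformulas of the form $\A\psi$. Every subformula of $\varphi$ is built from members of $\Sigma$ without further use of $\A$. So we can evaluate it, as a formula of linear temporal logic, on any infinite word whose letters assign truth values to the members of $\Sigma$. The same applies to the formula
\[
\gamma:=\G\bigwedge_{\A\psi\in\Sigma}(\A\psi\to\psi),
\]
which is provable in $\B$.

We need the normal form theorem of Lichtenstein, Pnueli and Zuck \cite{LPZ85} (see also \cite{MP90}). A \emph{past formula} is built with Boolean connectives, $\mathsf{Y}$ (there is a previous position, and the argument is true at it) and $\mathsf{S}$ (non-strict since). The theorem states that every formula of linear temporal logic is equivalent, at the initial position of all infinite words, to a finite conjunction of formulas $\G\F\xi\vee\F\G\zeta$, where $\xi$ and $\zeta$ are past formulas.

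\begin{lemma}\label{normal}
There are atoms $z_1,\dotsc,z_n$ not occurring in $\varphi$, Boolean combinations $u_k,v_k$ of $\Sigma\cup\{z_1,\dotsc,z_{k-1}\}$, and Boolean combinations $I_1,J_1,\dotsc,I_r,J_r$ of $\Sigma\cup\{z_1,\dotsc,z_n\}$ with the following property. If
\[
\Init:=\bigwedge_{k}\neg z_k,\qquad D:=\bigwedge_{k}D(z_k,u_k,v_k),\qquad\Acc:=\bigwedge_{j}\neg(\G\F I_j\wedge\F\G J_j),
\]
then $\Init\wedge\G D\to(\gamma\leftrightarrow\Acc)$ is true on every infinite word of truth assignments to $\Sigma\cup\{z_1,\dotsc,z_n\}$.
\end{lemma}
\begin{proof}
Put $\gamma$ into normal form. We replace its past subformulas with Boolean combinations, beginning with the innermost ones. Suppose $\xi$ and $\zeta$ have already been replaced. For $\mathsf{Y}\xi$, introduce a new atom $z_k$ with $u_k=\top$ and $v_k=\xi$, and replace $\mathsf{Y}\xi$ with $z_k$. For $\xi\mathbin{\mathsf{S}}\zeta$, introduce $z_k$ with $u_k=\zeta\vee\neg\xi$ and $v_k=\zeta$, and replace $\xi\mathbin{\mathsf{S}}\zeta$ with $\zeta\vee(\xi\wedge z_k)$.

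On a word satisfying $\Init\wedge\G D$, induction on positions shows that $z_k$ has the value of $\mathsf{Y}\xi$ in the first case and the value of $\mathsf{Y}(\xi\mathbin{\mathsf{S}}\zeta)$ in the second. So the replacements preserve truth at all positions. Finally, $\G\F\xi\vee\F\G\zeta$ is equivalent to $\neg(\G\F\neg\zeta\wedge\F\G\neg\xi)$.
\end{proof}

Let $\Lambda$ be the finite set of truth assignments to $\Sigma\cup\{z_1,\dotsc,z_n\}$. We call them \emph{letters}. We identify a letter with the conjunction describing it, and a set of letters with the disjunction of its elements. These are state formulas. Likewise, we regard $I_j$ and $J_j$ as sets of letters. A set $Q\subseteq\Lambda$ is \emph{rejecting} if $Q\subseteq J_j$ and $Q\cap I_j\neq\emptyset$ for some $j$. Thus a word falsifies $\Acc$ exactly when the letters occurring infinitely often in it form a rejecting set.

We put $\Theta:=\G D\wedge\Acc$ and call a word $w\in\Lambda^\omega$ \emph{correct} if it satisfies $\Theta$. Suffixes of correct words are correct. A \emph{demand} of a letter $a$ is either $\bot$ or a formula $\psi$ such that $\A\psi\in\Sigma$ and $\A\psi$ is false in $a$. A \emph{witness} for $(a,\psi)$ is a correct word that begins with $a$ and falsifies $\psi$. A \emph{link} is a pair $(P,b)$ with $\emptyset\neq P\subseteq\Lambda$ and $b\in\Lambda$. The links \emph{of a word} $w$ are the pairs $(\{w_0,\dotsc,w_{k-1}\},w_k)$ for $k\geqslant1$.

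The refutation calculus derives letters, and a derived letter is understood to be impossible. Its only rule is
\[
\frac{b_1\quad\dotso\quad b_m}{a}\;(P_1,\dotsc,P_m),
\]
where $m\geqslant0$ and the pairs $(P_l,b_l)$ are links. The rule is applicable if $a$ has a demand $\psi$ such that every witness for $(a,\psi)$ has at least one of these links.

A \emph{cyclic refutation} is a set $W\subseteq\Lambda$ together with, for each $a\in W$, an inference with the conclusion $a$ and with premises in $W$. We view it as a graph with labelled edges $(a,P_l,b_l)$ and impose the following condition:
\begin{equation}\label{cycles}
\text{the union of the labels on any non-empty closed walk is rejecting.}
\end{equation}
We say that it refutes the members of $W$. Its unravelling is a non-well-founded derivation in which, on every infinite branch, the labels that occur infinitely often have a rejecting union.

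\begin{propos}\label{dichotomy}
Let $a_0$ be a letter satisfying $\Init$. Either $a_0$ has a cyclic refutation, or there is a state of a full model at which the members of $\Sigma$ have the truth values given by $a_0$.
\end{propos}
\begin{proof}
Consider a game between Refuter and Builder that starts at $a_0$. At a letter $a$, Refuter chooses a demand $\psi$. At $(a,\psi)$, Builder chooses a set $Z$ that is the set of all links of some witness for $(a,\psi)$, and loses if there is no witness. At $Z$, Refuter chooses a link $(P,b)\in Z$, from which the play moves to $b$. Refuter wins an infinite play if, for some $j$, infinitely many of the chosen sets $P$ meet $I_j$ and only finitely many are not contained in $J_j$.

This is a game on a finite graph with a Rabin condition for Refuter. In such a game, either Refuter has a positional winning strategy or Builder has a winning strategy \cite{Kl94,Zi98}.

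Case 1: Refuter has a positional winning strategy. Let $W$ be the set of letters reachable under it. For $a\in W$, take the demand prescribed by the strategy and the links it prescribes in reply to all possible moves of Builder. They form an inference with the conclusion $a$. Builder can reach any closed walk of the resulting graph and repeat it forever. Hence condition (\ref{cycles}) holds.

Case 2: Builder has a winning strategy. We construct a tree in which every node carries a letter and a finite play that ends in this letter and follows the strategy. The root carries $a_0$ and the trivial play. For every node $s$, with a letter $a$, and every demand $\psi$ of $a$, let $Z$ be Builder's reply to $\psi$ after the play of $s$. Choose a witness $w$ for $(a,\psi)$ whose set of links is $Z$, and attach a new ray $s\to s_1\to s_2\to\dotsb$. The node $s_k$ carries the letter $w_k$. Its play extends that of $s$ by the round in which $\psi$, $Z$ and $(\{w_0,\dotsc,w_{k-1}\},w_k)$ are chosen. The new nodes are treated in the same way. Let $\M$ be the full model on this tree, with atoms interpreted according to the letters.

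Consider a path from the root. Its word satisfies $\Init$. It satisfies $\G D$, because any two consecutive letters in it are consecutive letters of a correct word. If the path eventually stays on one ray, then its word has a correct suffix and so satisfies $\Acc$. Otherwise, the path determines an infinite play won by Builder, and again its word satisfies $\Acc$. By Lemma \ref{normal}, the word satisfies $\gamma$.

We claim that a subformula of $\varphi$ is true at a path of $\M$ if and only if it is true on the word of this path. In the induction, only a subformula $\A\psi$ needs attention. Suppose $\A\psi$ is true in the letter of $s$. Every path from $s$ is a suffix of a path from the root, so its word satisfies $\psi$ by $\gamma$. Suppose $\A\psi$ is false in the letter of $s$. Then the word of the ray attached to $s$ for the demand $\psi$ falsifies $\psi$. In both cases the induction hypothesis for $\psi$ gives the claim. Thus the root of $\M$ is the required state.
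\end{proof}

\section{Components, heights and invariants}
\label{s4}
The purpose of this section is to turn a cyclic refutation into a derivation in $\B_0$.

We write $\Theta\vdash\alpha$ if $\B_0\vdash\A\G\Theta\to\alpha$. By Lemma \ref{basic}, the formulas $\alpha$ with this property form a theory. For a non-empty set $P\subseteq\Lambda$, put
\[
\langle P\rangle\beta:=\bigwedge_{d\in P}\E\bigl(P\U(d\wedge\X(P\U\beta))\bigr).
\]
Note that $\Theta\vdash\neg\beta$ implies $\Theta\vdash\neg\langle P\rangle\beta$.

By a \emph{graph} we now mean a set of edges $(a,P,b)$ on the vertex set $\Lambda$, where $(P,b)$ is a link. Its \emph{components} are the classes of mutually reachable vertices. They form a finite acyclic graph, and the \emph{height} of a component is the length of the longest path starting from it in this acyclic graph. A state formula $\beta$ is an \emph{invariant} of a graph $\mathcal{G}$ if
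\begin{equation}\label{invariant}
\Theta\vdash\beta\wedge a\to\bigvee_{(a,P,b)\in\mathcal{G}}\langle P\rangle(\beta\wedge b)\qquad\text{for all $a\in\Lambda$.}
\end{equation}

\begin{lemma}\label{main}
If a graph $\mathcal{G}$ satisfies condition (\ref{cycles}) and $\beta$ is an invariant of $\mathcal{G}$, then $\Theta\vdash\neg\beta$.
\end{lemma}
\begin{proof}
The main induction is on the number of edges of $\mathcal{G}$, for all invariants at once. By subinduction on the height of a component $K$, we prove $\Theta\vdash\neg\beta_K$, where $\beta_K:=\beta\wedge K$. This suffices, because the disjunction of all letters is a tautology.

If an edge $(a,P,b)$ leaves $K$, then $\Theta\vdash\neg\langle P\rangle(\beta\wedge b)$ by the subinduction hypothesis. Hence $\beta_K$ is an invariant of the graph $\mathcal{G}_K$ consisting of the edges with both ends in $K$.

Case 1: $\mathcal{G}_K$ has no edges. Then all disjunctions in (\ref{invariant}) for $\beta_K$ and $\mathcal{G}_K$ are empty, and $\Theta\vdash\neg\beta_K$.

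Case 2: $\mathcal{G}_K$ has an edge. Some closed walk uses all its edges, so the union $Q$ of their labels is rejecting. Fix $j$ and a letter $c$ such that $Q\subseteq J_j$ and $c\in Q\cap I_j$. Define the state formulas
\[
\alpha:=c\wedge\E\X(Q\U\beta_K),\qquad\delta:=\E(Q\U\alpha),\qquad\beta':=\beta_K\wedge\neg\delta.
\]
By items (b) and (c) of Lemma \ref{basic},
\begin{equation}\label{step}
\Theta\vdash\X\delta\to\E\X(Q\U\alpha)\qquad\text{and}\qquad\Theta\vdash Q\wedge\X\delta\to\delta.
\end{equation}

Let $\mathcal{G}'$ consist of the edges of $\mathcal{G}_K$ whose labels do not contain $c$. We claim that $\beta'$ is an invariant of $\mathcal{G}'$. Take an edge $(a,P,b)$ of $\mathcal{G}_K$, and recall that $P\subseteq Q$. If $c\in P$, then the conjunct of $\langle P\rangle(\beta_K\wedge b)$ with $d=c$ implies $\delta$. So this disjunct is incompatible with $\beta'$. For the other edges, (\ref{step}) gives $\Theta\vdash\G(\neg\delta\wedge P\to\X\neg\delta)$. For every $d\in P$, a linear law then yields
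\[
\Theta\vdash\neg\delta\wedge\bigl(P\U(d\wedge\X(P\U(\beta_K\wedge b)))\bigr)\to P\U(d\wedge\X(P\U(\beta'\wedge b))).
\]
Since $\neg\delta$ is a state formula, we obtain $\Theta\vdash\neg\delta\wedge\langle P\rangle(\beta_K\wedge b)\to\langle P\rangle(\beta'\wedge b)$. This proves the claim.

The graph $\mathcal{G}'$ satisfies (\ref{cycles}) and has fewer edges than $\mathcal{G}$. By the main induction hypothesis, $\Theta\vdash\neg\beta'$, that is,
\begin{equation}\label{return}
\Theta\vdash\beta_K\to\delta.
\end{equation}
The second formula of (\ref{step}) and the linear law $\G(x\wedge\X y\to y)\to(x\U y\to y)$ give $\Theta\vdash Q\U\delta\to\delta$. With (\ref{return}), we get $\Theta\vdash\alpha\to\E\X\delta$. By the first formula of (\ref{step}),
\[
\Theta\vdash\alpha\to\E\X(Q\U\alpha).
\]
Both $\alpha$ and $Q$ are state formulas. Therefore the necessitation rules and $\LC_0$ yield $\Theta\vdash\alpha\to\E\G(Q\U\alpha)$.

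Since $\alpha$ implies $c$ and $c\in Q$, the formula $\G(Q\U\alpha)$ implies $\G Q\wedge\G\F c$. Hence it implies $\G\F I_j\wedge\F\G J_j$ and so $\neg\Acc$. But $\Theta\vdash\A\,\Acc$. It follows that $\Theta\vdash\neg\alpha$ and $\Theta\vdash\neg\delta$. By (\ref{return}), we conclude $\Theta\vdash\neg\beta_K$.
\end{proof}

\begin{propos}\label{withaux}
If $\varphi$ is valid, then $\varphi$ is provable in $\B_0+\mathsf{aux}$.
\end{propos}
\begin{proof}
First, consider a cyclic refutation with the set of letters $W$. We check that the formula $W$ is an invariant of its graph. For $a\notin W$, the formula $W\wedge a$ is contradictory. Let $a\in W$, let $(P_l,b_l)$ be the links of its inference, and let $\psi$ be the demand justifying this inference. By the side condition of the rule,
\[
a\wedge\neg\psi\wedge\Theta\to\bigvee_l\bigwedge_{d\in P_l}P_l\U(d\wedge\X(P_l\U b_l))
\]
is an instance of a linear law. Since $\psi$ is a demand of $a$, we have $\B\vdash a\to\E\neg\psi$, and hence $\Theta\vdash a\to\E(a\wedge\neg\psi\wedge\Theta)$. Thus $\Theta\vdash a\to\bigvee_l\langle P_l\rangle b_l$. All letters $b_l$ belong to $W$, so (\ref{invariant}) holds. By Lemma \ref{main}, $\Theta\vdash\neg a$ for every $a\in W$.

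Now let $\varphi$ be valid, and recall that $\varphi\in\Sigma$. By Proposition \ref{dichotomy}, every letter satisfying $\Init\wedge\neg\varphi$ has a cyclic refutation. Therefore $\Theta\vdash\Init\to\varphi$. From $\B\vdash\gamma$ and Lemma \ref{normal}, we obtain $\B\vdash\Init\wedge\G D\to\G\Theta$ and then $\B\vdash\Init\wedge\A\G D\to\A\G\Theta$. Consequently,
\[
\B_0\vdash\bigwedge_{k=1}^n\bigl(\neg z_k\wedge\A\G\,D(z_k,u_k,v_k)\bigr)\to\varphi.
\]
We remove the conjuncts for $z_n,z_{n-1},\dotsc,z_1$, in this order, by the rule ($\mathsf{aux}$).
\end{proof}

\section{Elimination of auxiliary atoms}
\label{s5}
To finish the completeness proof, we show that the rule ($\mathsf{aux}$) adds no theorems to $\B_\omega$.

Fix an atom $z$ and formulas $u$, $v$ that begin with $\A$ and do not contain $z$. We apply the translation of Section \ref{s2} to formulas, taking $z^0:=\bot$, $z^1:=\top$ and $p^0:=p^1:=p$ for all other atoms $p$.

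\begin{lemma}\label{translation}
If $\B_\omega\vdash\theta$, then $\B_\omega\vdash\theta^0$ and $\B_\omega\vdash\theta^1$. If $z$ does not occur in a formula $\theta$, then $\B\vdash\theta^i\leftrightarrow\theta$ for $i=0,1$.
\end{lemma}
\begin{proof}
In the model on $0\to1\to2\to\dotsb$, the connective $\A$ has no effect. Apply Lemma \ref{product} to this model, regarding $u$ and $v$ as metavariables. We see that $S^i$ is a linear law whenever $S$ is, and that
\begin{equation}\label{necG}
\G(x^0\wedge x^1)\to(\G x)^i
\end{equation}
is a linear law. If $x^0=x^1=x$ and $y^0=y^1=y$, then $(\X x)^i\leftrightarrow\X x$ and $(x\U y)^i\leftrightarrow x\U y$ are linear laws as well. The last two laws give the second assertion by induction on $\theta$.

The first assertion is proved by induction on the derivation of $\theta$. The translation commutes with ($\mathsf{mp}$) and ($\mathsf{nec}_\A$), and the case of ($\mathsf{nec}_\G$) follows from (\ref{necG}). It remains to consider the axioms.

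Case 1: groups (i)--(iii). Axioms of the groups (i) and (ii) are translated into axioms of the same groups. An axiom $p\to\A p$ is unchanged, or becomes $\bot\to\A\bot$ or $\top\to\A\top$.

Case 2: $\theta$ is $\A\X\alpha\to\X\A\alpha$. We distinguish the three possibilities $\neg u$, $u\wedge\neg v$ and $u\wedge v$. Each is a state formula and can be moved under $\A$. Under these assumptions, $\theta^i$ is provably equivalent to the axiom $\A\X\alpha^j\to\X\A\alpha^j$ with $j=i$, $j=0$ and $j=1$ respectively.

Case 3: $\theta$ is the instance of $\LC_n$ given by a substitution $x\mapsto\alpha_x$. Then $\theta^0\wedge\theta^1$ is an instance of $\LC_{n+1}$. Indeed, substitute $(\alpha_x)^i$ for $x^i$, and choose the values of $y'$ and $y''$ so that $\A y'$ and $\A y''$ become $u$ and $v$.
\end{proof}

\begin{propos}\label{admissible}
The set of theorems of $\B_\omega$ is closed under the rule ($\mathsf{aux}$).
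\end{propos}
\begin{proof}
Suppose $\B_\omega\vdash\neg z\wedge\A\G\,D(z,u,v)\to\theta$ and the side conditions hold. Replacing the state formulas $u$ and $v$ with $\A u$ and $\A v$, we may assume that both begin with $\A$. By Lemma \ref{translation},
\[
\B_\omega\vdash\A(\G\,D(z,u,v))^0\to\theta.
\]
For each $i$, both sides of the equivalence $D(z,u,v)^i$ are provably equivalent to $(u\wedge v)\vee(\neg u\wedge z^i)$. So $D(z,u,v)^0$ and $D(z,u,v)^1$ are provable. By (\ref{necG}) and the necessitation rules, $\A(\G\,D(z,u,v))^0$ is provable too. Hence $\B_\omega\vdash\theta$.
\end{proof}

\begin{theorem}[completeness]\label{complete}
For any formula $\theta$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\theta$ is valid;
\item[(b)] $\theta$ is provable in $\B_0+\mathsf{aux}$;
\item[(c)] $\theta$ is provable in $\B_\omega$.
\end{itemize}
\end{theorem}
\begin{proof}
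If $\theta$ is valid, then so is $\A\theta$, and (b) follows from Proposition \ref{withaux} and the axiom $\A\theta\to\theta$. Condition (b) implies (c) by Proposition \ref{admissible}, and (c) implies (a) by Proposition \ref{sound}.
\end{proof}

In particular, the theorems of $\B_\omega$ are closed under Reynolds's full auxiliary atoms rule, since that rule preserves validity \cite{Re01}.

\section{Finite calculi and fair paths}
\label{s6}
In this final section, we show that infinitely many schemes are necessary. We begin with our own sequence and then turn to arbitrary calculi.

Let $N\geqslant2$. From now on, letters are the numbers $1,\dotsc,N$. An infinite word is \emph{fair} if each letter occurs in it infinitely often. Let $\mathcal{C}_N$ be the model with the states $1,\dotsc,N$ and all possible edges, including loops, whose bundle consists of the unfair words. For $a\leqslant N$, the atom $p_a$ is true exactly at $a$, and all other atoms are false. The formula
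\[
\Fair_N:=\A\G(\E\X p_1\wedge\dotsb\wedge\E\X p_N)\to\E(\G\F p_1\wedge\dotsb\wedge\G\F p_N)
\]
is valid, but it is false in $\mathcal{C}_N$.

\begin{propos}\label{clique}
If $N>2^n$, then $\LC_n$ holds in $\mathcal{C}_N$. If $N\leqslant2^n$, then some instance of $\LC_n$ is false at a path of $\mathcal{C}_N$.
\end{propos}
\begin{proof}
By Lemma \ref{product}, $\LC_n$ holds in $\mathcal{C}_N$ if and only if $\LC_0$ holds in every model obtained from $\mathcal{C}_N$ by adding $n$ registers in succession. The states of such a model are pairs $(a,q)$ with $q\in\{0,1\}^n$. The successors of $(a,q)$ are all pairs $(b,q')$, where $b$ is arbitrary and $q'$ is determined by $(a,q)$.

Let $N>2^n$, and let $Y$ and $Z$ be the sets of states where $\E x$ and $\E y$ are true. Suppose the antecedent of $\LC_0$ is true at $s\in Y$. As in Proposition \ref{sound}, some path of the graph starts at $s$, stays in $Y\cup Z$ and visits $Y$ infinitely often. It visits some state $s_0\in Y$ twice. Take a shortest cycle $s_0\to s_1\to\dotsb\to s_l=s_0$ within $Y\cup Z$. If $s_i$ and $s_j$ had the same register contents for $1\leqslant i<j\leqslant l$, then the edge $s_{i-1}\to s_j$ would give a shorter cycle. Hence $l\leqslant2^n<N$. So the path that goes from $s$ to $s_0$ within $Y\cup Z$ and then repeats this cycle belongs to the bundle. It satisfies $\G(\E y\U\E x)$.

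Let $N\leqslant2^n$. Give the letters distinct codes in $\{0,1\}^n$, and let the registers store the code of the previous letter. Make $y$ false everywhere. Make $x$ true at the paths that start at a state $(a,q)$ in which $q$ is the code of the cyclic predecessor of $a$. Every such state has exactly one successor of the same kind, so the antecedent of $\LC_0$ is true. A path that stays in these states has a fair projection, so the consequent is false at these states. In the corresponding valuation for $\LC_n$ in $\mathcal{C}_N$, the value of each metavariable depends only on the first state. It is therefore defined by a disjunction of atoms.
\end{proof}

\begin{corollary}\label{strict}
For every $n$, the calculus $\B_n$ is strictly weaker than $\B_{n+1}$. The calculus $\B_0$, which is Reynolds's calculus without the auxiliary atoms rule, does not prove $\Fair_2$.
\end{corollary}

An \emph{ordinary rule} consists of finitely many schemes, called premises, and one more scheme, called the conclusion. Each of its metavariables is declared to range over all formulas, over state formulas or over atoms, and there are no other side conditions. Axiom schemes are rules without premises. The \emph{size} of a rule is the number of distinct subschemes occurring in it. A rule is \emph{admissible} if each of its instances with valid premises has a valid conclusion. An admissible rule need not preserve truth in a single model, so we cannot work with $\mathcal{C}_N$ alone. Instead, we remove the fair paths from the copies of its graph inside all full models.

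Fix $N$ and a finite set $V\supseteq\{p_1,\dotsc,p_N\}$ of atoms. Until the end of the next proof, all formulas have their atoms in $V$. Let $\epsilon$ say that exactly one of $p_1,\dotsc,p_N$ is true and all other atoms of $V$ are false. Put
\[
\kappa:=\A\G\Bigl(\epsilon\wedge\bigwedge_{a\leqslant N}\E\X p_a\Bigr),\qquad f:=\F\kappa\wedge\bigwedge_{a\leqslant N}\G\F p_a.
\]
In a full model $\M$, the states satisfying $\kappa$ form the \emph{core}. The core is closed under successors, and each of its states has a unique letter. The words of the paths from a core state are exactly the infinite words that begin with its letter.

A path is \emph{fair} if it satisfies $f$. This property is unaffected by adding or deleting a finite prefix, and every state starts an unfair path. So the unfair paths form a bundle. We denote the resulting model by $\M^-$ and call a formula \emph{$(N,V)$-valid} if it is true throughout $\M^-$ for every full model $\M$. Two facts follow by induction on $\theta$.
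\begin{itemize}
\item[(F1)] If an unfair path starts in the core, then $\theta$ is true at it in $\M^-$ if and only if $\theta$ is true at its word in $\mathcal{C}_N$.
\item[(F2)] Let $\theta\mapsto\theta^-$ fix the atoms, commute with all connectives except $\A$, and satisfy $(\A\psi)^-=\A(f\vee\psi^-)$. For unfair $\pi$, we have $\M^-,\pi\vDash\theta$ if and only if $\M,\pi\vDash\theta^-$.
\end{itemize}

\begin{lemma}\label{preserve}
Suppose an admissible ordinary rule has size at most $m$, and $N>2^{2^m}$. If the premises of one of its instances are $(N,V)$-valid, then so is the conclusion.
\end{lemma}
\begin{proof}
Let the instance be given by $x\mapsto\alpha_x$, and write $S[\alpha]$ for the resulting instance of a subscheme $S$ of the rule. For an unfair path $\pi$ of a full model $\M$, define its \emph{type} by
\[
t(\pi):=\{S\mid\M^-,\pi\vDash S[\alpha]\}.
\]
The type $t(w)$ of an unfair word is defined in the same way in $\mathcal{C}_N$. We shall assign types to the fair paths too, and then find another instance of the rule whose true subschemes in $\M$ are given by these types.

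Step 1: the types of fair paths. For a letter $c$, let $T_c$ be the set of types of the unfair words that begin with $c$. Since $N>2^{2^m}$, there are letters $a\neq b$ with $T_a=T_b$. For any word $w$, let $\tilde w$ be obtained by replacing every $b$ with $a$. This word is unfair, and $t(\tilde w)\in T_{w_0}$.

For each letter $c$ and each $\tau\in T_c$, fix an unfair word $\rho(c,\tau)$ of type $\tau$ that begins with $c$. In each full model, for each core state and each word $\rho$ beginning with its letter, fix a path from this state with the word $\rho$. If a path $\pi$ first enters the core at a state with the letter $\rho_0$, let $\pi[\rho]$ follow $\pi$ up to this state and then follow the fixed path with the word $\rho$.

Let $\pi$ be fair, let $l$ be its first position in the core, and let $w$ be the word of $\pi_{\geqslant l}$. We put
\[
\pi^*:=\pi[\rho(w_0,t(\tilde w))],\qquad t(\pi):=t(\pi^*).
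\]
The path $\pi^*$ is unfair. Thus
\begin{equation}\label{same}
\text{every path has the type of an unfair path with the same first state.}
\end{equation}
By the definition and (F1),
\begin{equation}\label{pieces}
t(\pi_{\geqslant k})=t((\pi^*)_{\geqslant k})\ \text{ for $k\leqslant l$},\qquad
t(\pi_{\geqslant k})=t(\tilde w_{\geqslant k-l})\ \text{ for $k\geqslant l$}.
\end{equation}
The two ranges overlap at $l$. Hence the types $t_k:=t(\pi_{\geqslant k})$ satisfy, for all $k$ and all subschemes of the indicated forms,
\begin{gather*}
\X S\in t_k\iff S\in t_{k+1},\\
S\U S'\in t_k\iff S'\in t_k\text{ or }(S\in t_k\text{ and }S\U S'\in t_{k+1}).
\end{gather*}
Moreover, $S\U S'\in t_k$ if and only if there is $k'\geqslant k$ such that $S'\in t_{k'}$ and $S\in t_i$ for $k\leqslant i<k'$. For $k\geqslant l$, this follows from the second part of (\ref{pieces}). For $k<l$, it follows by downward induction from the last displayed equivalence. Of course, the same statements are true for unfair paths.

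Step 2: definability. For each metavariable $x$ of the rule, we find a formula $\alpha'_x$ such that, for all full models $\M$ and all paths $\pi$,
\begin{equation}\label{define}
\M,\pi\vDash\alpha'_x\iff x\in t(\pi).
\end{equation}
If $\alpha_x$ is a state formula, then $\alpha'_x:=\alpha_x^-$ works by (\ref{same}) and (F2). This is again a state formula, and it is an atom if $\alpha_x$ is. So the new substitution will respect the ranges of the metavariables. For the other formulas $\alpha_x$, we need two constructions.

First, for each type $\tau$ there is a formula $\lambda_\tau$ without $\A$ that is true on a word $w$ exactly when $t(\tilde w)=\tau$. Indeed, every state formula is equivalent in $\mathcal{C}_N$ to a disjunction of atoms. So the unfair words of type $\tau$ are defined, among the unfair words, by a formula without $\A$. To obtain $\lambda_\tau$, simultaneously substitute $p_a\vee p_b$ for $p_a$ and $\bot$ for $p_b$ in this formula.

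Second, fix an unfair word $\rho$. Let $[\theta]$ be $\top$ if $\mathcal{C}_N,\rho\vDash\theta$ and $\bot$ otherwise. Put $\theta^\rho:=\theta^-$ if $\theta$ is an atom, $\bot$ or a formula beginning with $\A$, and define
\begin{align*}
(\theta\to\eta)^\rho&:=\theta^\rho\to\eta^\rho,\\
(\X\theta)^\rho&:=(\kappa\wedge[\X\theta])\vee(\neg\kappa\wedge\X\theta^\rho),\\
(\theta\U\eta)^\rho&:=(\neg\kappa\wedge\theta^\rho)\U\bigl((\neg\kappa\wedge\eta^\rho)\vee(\kappa\wedge[\theta\U\eta])\bigr).
\end{align*}
Induction on $\theta$, using (F1) and (F2), shows that $\M,\pi\vDash\theta^\rho$ if and only if $\M^-,\pi[\rho]\vDash\theta$, whenever $\pi[\rho]$ is defined. Therefore (\ref{define}) holds for
\[
\alpha'_x:=(\neg f\wedge\alpha_x^-)\vee\bigvee_{c\leqslant N}\ \bigvee_{\tau\in T_c}\Bigl(f\wedge\bigl(\neg\kappa\U(\kappa\wedge p_c\wedge\lambda_\tau)\bigr)\wedge(\alpha_x)^{\rho(c,\tau)}\Bigr).
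\]

Step 3: the new instance. We claim that, for every subscheme $S$ of the rule, every full model $\M$ and every path $\pi$,
\[
\M,\pi\vDash S[\alpha']\iff S\in t(\pi).
\]
We use induction on $S$. For metavariables, this is (\ref{define}). For atoms and Boolean connectives, it follows from (\ref{same}). For $\X$ and $\U$, it follows from Step 1. Finally, (\ref{same}) shows that $\A S\in t(\pi)$ if and only if $S$ belongs to the types of all unfair paths from $\pi_0$. By (\ref{same}) again, these are the types of all paths from $\pi_0$. So the induction hypothesis settles the case of $\A$.

Suppose the premises of the original instance are $(N,V)$-valid. By (\ref{same}), each premise of the rule belongs to the type of every path of every full model. By the claim, the premises of the new instance are valid. The rule is admissible, so the conclusion of the new instance is valid as well. By the claim, the conclusion of the rule belongs to the type of every unfair path. This means that the conclusion of the original instance is $(N,V)$-valid.
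\end{proof}

\begin{theorem}\label{nonfinite}
A calculus consisting of admissible ordinary rules of size at most $m$ does not prove $\Fair_N$ for $N>2^{2^m}$. Consequently, $\CTL$ is not axiomatized by any finite set of ordinary axiom schemes and rules.
\end{theorem}
\begin{proof}
Assume that $\Fair_N$ has a derivation, and let $V$ be the set of atoms occurring in it. By Lemma \ref{preserve}, every formula of the derivation is $(N,V)$-valid. However, if $\M$ is the full model with the same graph and atoms as $\mathcal{C}_N$, then $\M^-=\mathcal{C}_N$, and $\Fair_N$ is false there. This is a contradiction.

If the theorems of a calculus are exactly the valid formulas, then all its rules are admissible. If it has only finitely many rules, then their sizes are bounded. Since every formula $\Fair_N$ is valid, no calculus of ordinary rules has both properties.
\end{proof}

\end{document}
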